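# Coarse priorities and strategy-proof tie-breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** When priorities have ties, breaking them in advance can leave mutually beneficial exchanges unmade. A system of priority rankings is *solvable* if, however many objects are offered under each ranking, some strategy-proof rule always selects a stable matching that no other stable matching Pareto dominates. I classify solvable systems without the restrictions on tie sizes and priority reversals imposed by Ehlers and Westkamp (2018). Every system splits into tiers that can be treated separately. Outside their class of task allocation with unqualified agents, a tier of five or more agents is solvable exactly when it describes pure ownership or has a *screening* tie-breaking. Screened tiers are solved by a new form of deferred acceptance, in which a pivot agent's tentative assignment decides certain ties. If the loser of a tie may not influence its winner through her lower choices, the same characterization holds for every system, with no exceptions. The condition can be checked in polynomial time.

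## 1. Introduction

Housing authorities, school districts, and public employers seldom rank applicants strictly. They group them by need, residence, or seniority, and an incumbent may come first at her own position while everyone else is tied there. A common practice is to break ties in advance and run deferred acceptance (DA). This is strategy-proof and respects priorities. It can, however, leave two applicants wishing to exchange assignments when the exchange would violate nobody's priority. The loss does not arise under strict priorities, and under pure ownership top trading cycles (TTC) avoids it. This paper asks which priorities allow a strategy-proof rule to avoid it.

Three applicants show what is at stake. Ann has priority for an object $o$ over Bob and Carol, who are tied. Suppose both outrank Ann at a second object $p$. Bob and Carol ask for $o$, Ann asks for $p$, and the rule rejects, say, Bob. If Bob adds $p$ as his second choice, strategy-proofness still denies him $o$, so he takes $p$. If Ann now adds $o$ as her second choice, she must receive it. Ann and Bob would then both gain by exchanging, and Carol could not object. This is the impossibility of Erdil and Ergin (2008).

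Now suppose that only Bob outranks Ann at $p$, and only Carol outranks her at a third object $q$. No fixed way of breaking the tie works. But the institution can favor Bob when Ann asks for $p$ and Carol when Ann asks for $q$. The loser then cannot displace Ann, and nobody gains by misreporting.

Ehlers and Westkamp (2018) posed the general problem and obtained a partial answer. They assume that there is a four-way tie if there is any tie, and that every strict comparison between two agents is reversed at some object. At most three types of priorities then survive: strict priorities, house allocation with existing tenants (HET), and task allocation with unqualified agents (TAU). Their assumptions exclude small ties, and they exclude any market in which one applicant is always senior to another.

I drop both assumptions. I treat the rankings as a policy that is fixed before the supply of objects is known, so the policy must work whatever the number of vacancies under each ranking. Agents then divide into *tiers*, which can be served one after another. The main result is that a tier with at least five agents that is not TAU is solvable if and only if it is HET or *screened* (Theorem 1). Roughly, screening means that once a tie is decided, only its winner could displace the agents ahead of her. Screened tiers include strict priorities, but they may also contain ties of any size. They are solved by the *pivot rule*, which extends the solution for Ann, Bob, and Carol.

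The hard part is necessity. A strategy-proof rule can use a *broker*: an agent who always loses a tie, but whose lower choices determine who wins it. Brokers make some three-agent tiers solvable that are neither HET nor screened. I show that, outside TAU, they cannot do this for any tier of five or more agents. For rules without brokers, the characterization covers every system (Theorem 2).

The results have two limits. When brokers are allowed, I do not decide TAU tiers with four or more agents, nor a finite family of four-agent tiers. And the impossibility proofs use several objects with the same ranking, so they apply to a single market only if each of its rankings is used often enough (Corollary 1).

### 1.1. Related literature

Ekici and Yenmez (2026) characterize the policies under which a strategy-proof rule can honor both exchange rights and strict vacancy priorities, and their rule contains DA and TTC. I ask the corresponding question in the standard model with weak priorities, where ownership is one kind of ranking and the exchanges to be protected are all those that respect priorities.

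Erdil and Ergin (2008) and Abdulkadiroğlu, Pathak, and Roth (2009) establish the conflict between strategy-proofness and efficient tie-breaking. The closest work is Ehlers and Westkamp (2018). Their supplement shows that neither of their assumptions can simply be omitted, and that two-way ties at the top are solvable. Earlier versions of their work use endogenous tie-breaking when each ranking is strict or trivial. My Lemma B.1 extends the forcing arguments of these papers. Their theorem concerns a fixed market with any supply of objects, so mine does not contain it.

Ergin (2002), Ehlers and Erdil (2010), and Han (2018) ask when stability is compatible with full Pareto efficiency. Han characterizes the structures admitting a stable, efficient, and (group) strategy-proof rule, and my tiers parallel his decomposition into subproblems. His analysis includes TAU structures and builds on the preference-based tie-breaking of Ehlers (2006). My three-agent rule is in the same spirit, but no result here relies on that analysis. Han (2024) identifies when DA with a single lottery is constrained efficient. The word "broker" is borrowed from Pycia and Ünver (2017), whose notion is related but different.

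## 2. Model

### 2.1. Rankings, markets, and rules

Let $I$ be a finite set of agents. A *ranking* is a weak order on $I$, with $\succ$ denoting higher priority and $\sim$ a tie. "Above" and "below" are always strict. A *priority system* $\Pi$ is a nonempty set of rankings. A *market* for $\Pi$ is a finite set of objects, each with unit capacity and a ranking from $\Pi$. Several objects may have the same ranking.

Each agent has strict preferences and reports a list of acceptable objects, best first. She *desires* an object if she prefers it to her assignment. A matching is *stable* if nobody receives an unacceptable object, and every object an agent desires is assigned to someone with at least her priority. It is *constrained efficient* if it is stable and no stable matching Pareto dominates it.

A rule selects a matching at every profile of lists. It is *strategy-proof* (SP) if no agent ever gains by misreporting. Equivalently, each agent receives her best option from a set that depends only on the others' reports. A *solution* is an SP rule that always selects a constrained efficient matching.

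**Definition 1.** A priority system is **solvable** if every market for it has a solution.

A system is **HET** if each ranking either ties all agents or places one agent above all the others, who are tied. It is **TAU** if each ranking either ties all agents or places one agent below all the others, who are tied.

HET systems are solvable. Let the top agent of each object own it, let the remaining objects pass down a fixed order, and run TTC. This rule is SP and Pareto efficient, and no owner desires an object she owned (Abdulkadiroğlu and Sönmez, 1999; Pápai, 2000).

### 2.2. Threats and tiers

Agent $y$ *threatens* $x$ if some ranking places $y$ above $x$. She threatens a set if she is outside it and threatens one of its members. The *tiers* are the strongly connected components of the threat relation. If there is only one tier, every nonempty proper set of agents is threatened by someone.

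**Lemma 1.** *A priority system is solvable if and only if its restriction to each tier is solvable.*

From now on, a "tier" is a priority system with only one tier.

## 3. Screening and solvability

### 3.1. Screening

A *tie-breaking* replaces each ranking by a strict order that refines it. In the next definition, threats are those generated by these strict orders.

**Definition 2.** A tie-breaking is **screening** if the following holds for every ranking and every agent $x$ who is tied with someone placed after her. Let $G$ be the set of agents placed before $x$. Then either

- **(S1)** nobody other than $x$ threatens $G$; or
- **(S2)** $x$ is tied with exactly one agent $y$ placed after her, the agents who threaten $G$ are $x$ and $y$, only one member $v$ of $G$ is threatened by them, and no order places both of them before $v$.

In case (S2), $\{x,y\}$ is a **flexible pair** and $v$ is its **pivot**. A system is **screened** if it has a screening tie-breaking.

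Strict systems are screened, as are systems whose only ties are two-way ties at the top. In the second example of the introduction, Bob and Carol form a flexible pair with pivot Ann. For an example with a large tie, take a seniority order, all orders obtained from it by swapping two neighbors, and the ranking that ties everyone. Breaking that tie by seniority satisfies (S1).

**Theorem 1.** *Consider a tier with at least five agents that is not TAU. It is solvable if and only if it is HET or screened.*

To see why screening suffices, note that breaking a tie is wasteful only if the loser starts a chain of displacements that returns and unseats the winner. Such a chain must enter $G$. Under (S1), only the winner could carry it there. Under (S2), the tie can be broken so that the same is true.

Necessity has two parts. If every large top class contains an agent who can act as its owner, arguments like the one in the introduction force HET or screening. Otherwise there are three tied agents, each of whom must sometimes lose. Strategy-proofness makes one of them a broker. The incentives of the broker and of agents outside the tie then force the tier to be TAU. The proof is in Appendix B.

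### 3.2. The pivot rule

Fix a screening tie-breaking and a market. Give each object the strict order of its ranking. The order within each flexible pair is chosen separately at each object, as follows.

**Step 1.** List the flexible pairs of all objects in increasing order of $|G|$.

**Step 2.** For each pair in turn, run DA among the members of its set $G$ alone, with all objects available. If a member of the pair precedes the pivot at the object the pivot receives, place that member first in the pair. Otherwise leave the pair as it is.

**Step 3.** Run DA among all agents with the resulting orders.

Lemma A.1 shows that each run in Step 2 uses only pairs that have already been decided.

**Proposition 1.** *For every screened system, the pivot rule is a solution in every market.*

An agent outside $G$ cannot influence how a flexible pair is ordered. An agent inside $G$ can, but truthful reporting already produces the order that is best for her.

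## 4. Small tiers and brokers

Tiers with one or two agents are screened. The next result treats three and four agents.

**Proposition 2.**

1. *A tier with three agents is solvable if and only if no agent is above two tied agents in one ranking and below both of them in another.*
2. *Theorem 1 also holds for a tier with four agents, unless its largest top class has exactly three members.*

Part 1 needs a further rule. Suppose that every ranking of $\{1,2,3\}$ either ties all three or has a unique last agent. Refine all rankings by the order $1,2,3$, and call an object *open* if its ranking ties all three.

**Step 1.** Run DA, except that open objects hold all their applicants. If no object ends with two or more applicants, stop. Otherwise let $o$ be that object.

**Step 2.** If $o$ holds all three agents, reject agent 3, who applies to her next choice, if any.

**Step 3.** Two agents remain at $o$. If one of them is last of the three in the refined order of the third agent's current object, reject her. Otherwise reject the one with the larger index. Award $o$ permanently to the other, and continue ordinary DA for the remaining two agents without $o$.

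Under this rule, agent 3's second choice can determine who receives her first choice. Say that a rule **has a broker** if, at some profile, several agents rank an object first, nobody else lists it, and one of the losers can change the winner by changing only her lower choices. An institution may wish to rule this out.

**Theorem 2.** *A priority system has a solution without a broker in every market if and only if each of its tiers is HET or screened.*

**Corollary 1.**

1. *Whether each tier is HET or screened can be decided in polynomial time.*
2. *There is an absolute constant $K$ such that Theorem 1, Proposition 2, and Theorem 2 also characterize existence in any single market in which each ranking of the system is attached to at least $K$ objects.*

## 5. Conclusion

Apart from TAU and small tiers, a strategy-proof rule can respect coarse priorities and exhaust the exchanges they permit in just two cases. Either the priorities describe ownership, and TTC applies, or every tie is screened from the agents ahead of it, and the pivot rule applies. An institution can check which case, if either, it faces. Besides the undecided tiers, markets in which some rankings govern only a few objects remain to be classified, as do objects with several seats.

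## Appendix A. Sufficiency proofs

Under strict priorities, DA selects the agent-optimal stable matching (Gale and Shapley, 1962), whatever the order of proposals (McVitie and Wilson, 1971). It is SP (Dubins and Freedman, 1981; Roth, 1982).

I also use the theorem of Erdil and Ergin (2008) that a stable matching that is not constrained efficient has an *improvement cycle*. This is a cycle of distinct agents, each of whom desires her successor's object and has weakly highest priority among those who desire it.

**Proof of Lemma 1.** For necessity, let all agents outside the tier report empty lists.

For sufficiency, order the tiers so that nobody threatens an earlier tier. Apply a solution to each tier in turn, using the objects that remain. This rule is SP and stable.

Suppose a stable matching $\nu$ dominates its outcome $\mu$, and consider the first tier containing an agent who gains. Each gainer in this tier receives an object that was available to the tier and that she desired, so it was held within the tier under $\mu$. Hence $\nu$ permutes the tier's objects among its members. Its restriction is therefore stable in the tier's market, a contradiction. ∎

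### A.1. The pivot rule

A *setting* specifies the order within every flexible pair at every object. For a flexible pair $\{x,y\}$ with pivot $v$, one order of the screening tie-breaking has $x,v,y$ in this sequence and another has $y,v,x$. Thus $x$ and $y$ threaten each other, and no setting creates a new threat.

**Lemma A.1.** *Let $\{x,y\}$ and $\{x',y'\}$ be flexible pairs with sets $G$ and $G'$. Either both or neither of $x',y'$ belong to $G$. If both do, then $G'\subsetneq G$.*

*Proof.* Let the pivots be $v$ and $v'$. Suppose $x'\in G$ and $y'\notin G$. Since $y'$ threatens $x'$, we have $x'=v$ and, say, $y'=y$. Now $y$ threatens $v'\ne v$, so $v'\notin G$. Also $v'$ threatens $v$, so $v'=x$. But the order containing $y,v,x$ places both $x'$ and $y'$ before $v'$, contrary to (S2).

If both belong to $G$, one of them is not $v$. Every member of $G'$ threatens her, so $G'\subseteq G$, and she is not in $G'$. ∎

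In particular, comparisons between members and nonmembers of $G$ are the same in all settings.

**Lemma A.2.** *Fix the reports and the order of all flexible pairs but one. Every member of that pair's set $G$ weakly prefers the DA outcome under the order prescribed by Step 2 to the outcome under the opposite order.*

*Proof.* Let the pair be at object $o$, with $j$ placed before $k$, and let $v$ be the pivot. Run DA on $G$ first. Then let the others propose one at a time, always letting a displaced member of $G$ move first. I claim that whenever no member of $G$ is waiting to propose, at least one of the following holds:

- (α) $v$ is unmatched or precedes $k$ at her current object.
- (β) $j$ holds an object at which she precedes $v$.

Step 2 ensures (α) at the start. A proposal from outside $G$ that does not displace $v$ preserves (α). It also preserves (β), since no other outsider precedes $v$, and hence $j$, at that object.

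Suppose an outsider displaces $v$. Immediately afterwards (β) holds, because under (α) that outsider is $j$. Members of $G$ now displace one another until one of them takes an object not held by a member of $G$, or exhausts her list. If $j$ keeps her object, (β) persists. Otherwise the last mover took it, so the last mover is not $v$. Then $v$ obtained her current object by displacing another member of $G$, who precedes $k$ everywhere. So (α) holds, and the claim follows.

If $o$ never has to choose between $j$ and $k$, the two orders give the same outcome. Otherwise, when it does, no member of $G$ is waiting and (β) fails. So (α) holds. From then on $j$ holds $o$, and only a member of $G$ could displace her. Nobody else outside $G$ can displace a member of $G$. Thus the members of $G$ keep their current assignments. Under the opposite order the run is the same up to this moment, and they can only move down afterwards. ∎

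**Proof of Proposition 1.** *Strategy-proofness.* Fix agent $i$ and the others' reports. By Lemma A.1 and induction, pairs whose set $G$ omits $i$ are ordered independently of her report.

Start from the setting produced by a misreport. Since DA is SP, $i$ does at least as well under that setting by reporting truthfully. Now reset the pairs whose sets contain $i$ to their truthful orders, in increasing order of $|G|$. When a pair is reset, all pairs inside its set already have their truthful orders. By Lemma A.2, $i$ weakly gains at each step.

*Constrained efficiency.* The outcome $\mu$ is stable. Suppose it has an improvement cycle, and take a shortest one. Since $\mu$ is stable for the chosen strict orders, each agent on the cycle is threatened by her successor.

Call an agent $y$ on the cycle *irregular* if, among those who desire her successor's object $o$, the first in the strict order is some $x\ne y$. Then $x$ and $y$ are tied. Let $G$ be the set of agents before $x$ at $o$. It contains the holder of $o$ but not $y$.

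Follow the cycle from that holder until it first leaves $G$. The agent reached threatens $G$. She cannot be $x$, since letting $x$ point to $o$ would give a shorter improvement cycle. So $\{x,y\}$ is a flexible pair, the agent reached is $y$, and everyone else on the cycle is in $G$.

A second irregular agent $y'$ would lie in $G$, so Lemma A.1 would give $G'\subset G$. This is impossible because $y\in G'\setminus G$. If no agent is irregular, executing the cycle preserves stability for the strict orders, contrary to the optimality of DA. If exactly one is, executing the cycle gives a matching that is stable once her pair is reversed. DA under the reversed order then makes the holder of $o$ strictly better off, contrary to Lemma A.2. ∎

### A.2. The three-agent rule

**Lemma A.3.** *If every ranking of three agents ties all three or has a unique last agent, the rule of Section 4 is a solution.*

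*Proof.* The outcome is stable. Suppose a stable matching $\nu$ dominates it, and consider the first rejection of an agent from her $\nu$-object $p$. Every other agent then applying to $p$ prefers $p$ to her $\nu$-object. So none of them is above the rejected agent, and none of them finally receives $p$. Thus the rejection decides a tie. But whenever a tie is decided, one of the current applicants keeps the object. This holds at $o$, at a two-way top tie, and once only two agents remain. So the outcome is constrained efficient.

For SP, fix agent $i$ and run Step 1 for the other agents $x,y$ first. I show that an unsuccessful application by $i$ never changes which other objects she can obtain.

*Case 1: $x$ and $y$ share an open object $o$.* Let $\ell$ be the one with the larger index, and let $q_0$ be her next choice, if any.

Suppose $i$ applies to $q\neq o$. If she is not last there, the agent rejected from $o$ is last there, and $i$ keeps $q$. If she is last, $\ell$ is rejected, and $i$ keeps $q$ unless $q=q_0$. After losing $q_0$ she can obtain any object other than $o$ and $q_0$.

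Suppose $i$ applies to $o$. If $i=3$, she is rejected with no effect. Otherwise $\ell=3$ moves to $q_0$. If $i$ is last at $q_0$, she loses $o$ and cannot obtain $q_0$, as before. If she loses $o$ for another reason, then agent 3 is last at $q_0$ or is unmatched. In that event $i$ can obtain every object but $o$, again as before.

*Case 2: $x$ and $y$ share no object.* If neither holds an open object, no open object is ever contested, and the rule acts as DA. So let $x$ hold an open object $p_x$, and let $y$ hold $p_y$, if anything. Unheld objects are always available to $i$.

If $i$ applies to $p_x$ and loses, she can then obtain $p_y$ exactly when she precedes $y$ there. Suppose instead that she applies to $p_y$ first and it is not open. Either she is rejected with no effect, or she displaces $y$. In the latter event she keeps $p_y$, since the loser of any contest for $p_x$ is last at $p_y$. Finally, if both objects are open, every contest is decided by index. ∎

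## Appendix B. Necessity proofs

Throughout, $\Pi$ is a tier and, except in Lemma B.3, a solution is fixed in a market with enough objects of each ranking. Objects with different names are different. An object is *fresh* if it has not yet been used in the argument. Agents who are not mentioned report empty lists.

### B.1. Three excluded patterns

Let $x$ and $y$ be tied at $o$, and let $v$ be a third agent. A *context* specifies lists for all other agents, none containing $o$. A list $L$ of $x$, not containing $o$, **dislodges** $v$ from $q\neq o$ if:

- **(D1)** the context agents' best objects other than $q$ are distinct, and any of them who ranks $q$ first is below $v$ there; and
- **(D2)** no stable matching gives $q$ to $v$ when $x$ reports $L$, $v$ reports $(q)$, and $y$ reports the empty list.

For example, (D2) holds for $L=(q)$ if $x$ is above $v$ at $q$. It also holds for $L=(s)$ or $L=(q,s)$ if some $w$ reports $(s,q)$, with $x$ above $w$ at $s$ and $w$ above $v$ at $q$. Indeed, if $v$ received $q$, then $w$ would have to receive $s$, violating $x$'s priority. Longer chains work in the same way.

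**Lemma B.1.** *Suppose $x$ loses $o$ when $x$ and $y$ report $(o)$ and $v$ reports $(q)$. Suppose a list $L$ of $x$ dislodges $v$ from $q$. Then $v$ is not above $x$ at $o$. If she is tied with $x$, no report gives her $o$ when $x$ reports $(o,L)$ and $y$ reports any list beginning with $o$.*

*Proof.* Let $x$ report $(o,L)$. By SP she still loses $o$, so $y$ receives it, and $v$ is unmatched by (D2). Hence $v$ cannot obtain $q$.

Let $\nu$ give $o$ to $x$, $q$ to $v$, and each context agent her best object other than $q$. By (D1), $\nu$ is stable at the profiles below. The context agents weakly prefer it to any stable matching in which $v$ desires $q$.

Let $v$ report $(q,o)$. If she received $o$, then $\nu$ would dominate the outcome. So she is unmatched, and by stability she is not above $x$.

If she is tied with $x$, let her report $(o,q)$. By SP she remains unmatched. If $x$ received $o$, then $\nu$ would again dominate. So $y$ receives $o$, and by SP keeps it after extending her list. Since $v$ loses $o$ while ranking it first, no report gives it to her. ∎

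The *guards* of a tie in a ranking are the agents above it. A *chain* is a sequence of one, two, or three distinct agents, each threatened by the next.

**Lemma B.2.** *Let $i$ and $j$ be tied in some ranking.*

- **(P1)** *No chain avoiding $i,j$ leads from a guard to an agent whom some ranking places below both $i$ and $j$.*
- **(P2)** *There are no distinct guards $u,u'$ such that $i$ threatens $u$ and $j$ threatens $u'$.*
- **(P3)** *If a third agent $k$ is tied with them, no chain avoiding $i,j,k$ leads from an agent whom some ranking places above all three to an agent whom some ranking places below all three.*

*Proof.* Let $o$ have the ranking with the tie. For a chain $c_0,\dots,c_r$, choose objects $p_t$ with $c_t$ above $c_{t-1}$. Let $p_{r+1}=s$ be an object at which $c_r$ is below the tied agents. For $t\geq1$, let $c_t$ report $(p_{t+1},p_t)$.

For (P1), the list $(s)$ of either $i$ or $j$ dislodges the guard $c_0$ from $p_1$, contrary to Lemma B.1.

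For (P2), let $u$ and $u'$ list objects at which they are below $i$ and $j$, respectively. Whichever of $i,j$ loses $o$ can dislodge a guard.

For (P3), let $c_0$ report $(p_1,q)$, where she is above all three at $q$. The list $(s)$ of any of the three dislodges any other from $q$. By Lemma B.1, none of them receives $o$ when all report $(o,s)$, contrary to stability. ∎

### B.2. Tiers with leaders

Let $T$ be the top class of a ranking, with $|T|\geq3$. A member of $T$ is a **leader** if no ranking places two members of $T$, or any nonmember, above her.

**Lemma B.3.** *Suppose a tier satisfies (P1)–(P3) and every top class with at least three members has a leader. Then it is HET or screened.*

*Proof.* Assume that it is not HET.

*Construction.* Consider a tie class $T$ of some ranking, other than a top class of size two. Start with $G$ equal to its set of guards. If $T$ is a top class, place a leader first and let $G$ consist of her alone. Members of $T$ will be placed one at a time and added to $G$. Let $R$ be the set of unplaced members.

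Call an agent *sheltered* if every ranking places above her at most one other member of $R$ and none of the agents who are below $T$. While $|R|\geq2$, the guards are sheltered by (P1), and a leader is sheltered by definition.

If $|R|\geq3$ and $h\in R$ threatens a sheltered $g\in G$, then $h$ is sheltered. When $g$ is a guard, this follows from (P1). When $g\in T$, take any two other members $i,j$ of $R$. A ranking with $h\succ g$ places $h$ above $g,i,j$. A ranking with $i,j\succ h$ would place $h$ below all three, and any agent below $T$ is below all three. So (P3) applies.

Thus, while $|R|\geq2$, all of $G$ is sheltered, and $G$ is threatened only by members of $R$. If just one of them threatens $G$, place her next.

Otherwise the process *branches*, and only one member $v$ of $G$ is threatened from outside. For the guards this follows from (P2), and at later stages only the last agent placed can be threatened. If $|R|=2$, place the two in either order as a flexible pair with pivot $v$.

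*Branching is impossible when $|R|\geq3$.* Let $B\subseteq R$ be the set of agents threatening $v$. They are sheltered. Suppose a ranking $\rho$ places $m\in R$ above $j\in B$, and let $k\in B\setminus\{j,m\}$. Since $j$ and $k$ are sheltered, they are tied in $\rho$. Now $k$ threatens $v$, and $j$ threatens $m$ because $j\succ v\succeq m$ in some ranking. So by (P2), $v$ is not above $j$ in $\rho$. As $v$ is sheltered,
$$m\succ v\sim j\sim k\quad\text{in }\rho .$$

In particular $m\in B$. Hence nobody threatens $G\cup B$, so $I=G\cup B$ and $B=R$. A ranking $\rho$ as above therefore exists.

If $G\neq\{v\}$, then $v$ threatens some other $g\in G$. In $\rho$, both $g$ and $m$ guard the tie $v\sim j$, contrary to (P2). So $G=\{v\}$. The display now shows that no agent ever has two agents above her. The tier is then HET, a contradiction.

*No new threats arise.* An agent placed because she threatens some $g\in G$ is, in that ranking, above all other members of $R$. So she already threatens everyone tied with her and placed later.

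A leader $k$ also threatens everyone. Otherwise, the set of other agents whom she does not threaten is threatened by some $t\neq k$, say $t\succ x\succeq k$ with $x$ in that set. Since $k$ is a leader, $x\sim k$ in this ranking. In another ranking $x\succeq k\succ t$, contrary to (P1).

Order each top class of size two so that its first member threatens its second. This is possible because two agents who were always tied would have a guard in some ranking, where the construction would make one threaten the other.

*Verification.* It remains to show that no order places both members $x,y$ of a flexible pair before its pivot $v$. Suppose one does, with $x$ first. Since $v$ is sheltered, $y$ and $v$ are tied there. Both threaten $x$, so the process branches, and $\{y,v\}$ is flexible with pivot $x$.

As $x$ and $v$ are both sheltered, a ranking with $y\succ v$ must tie $v$ and $x$. Both threaten $y$, so $\{v,x\}$ is flexible with pivot $y$. Let $G_v,G_x,G_y$ be the sets of the three pivots.

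If $G_v\ne\{v\}$, then $v$ threatens some other $g\in G_v$. Since $g$ threatens $x$, she lies in $G_x$. But the only member of $G_x$ whom $v$ threatens is $x$. So $G_v=\{v\}$, and likewise for $x$ and $y$. The tier thus consists of these three agents, none of whom is ever below both others. It is HET, a contradiction. ∎

### B.3. Exposed triples

Let $X$ be a set of three agents tied in some ranking. A member is *last* in a ranking if the other two are above her. An outsider is **low** if some ranking places her below all three. The triple is **exposed** if each member is last in some ranking or is threatened by a low agent.

Let $X$ be exposed. By (P1), every ranking either ties $X$ or has a last member, and no low agent is above two tied members.

For each member $k$ who is never last, fix a low agent $h$ who threatens her, called her *helper*. By (P3), a ranking with $h\succ k$ has the form
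$$i\succeq h\succ k\succ j,\qquad X=\{i,j,k\}.\tag{1}$$

Let $H$ be a set of at most four low agents that includes the helpers. Let $X$ be tied at $o$. Each member reports $o$ followed by a *tail*, and she *wins* if she receives $o$.

A context is **parked** if only the agents of $H$ have nonempty lists, these lists begin with distinct objects, and each agent of $H$ is below all of $X$ at her first object. Tails are **clean** if their first entries differ from one another and from those of $H$. Empty tails are allowed.

**Lemma B.4.** *There is a member $z$, the broker, with the following properties in every parked context.*

1. *She never wins. The other loser, $\lambda(L)$, depends only on her tail $L$, and each of the other two members wins for some $L$.*
2. *If $L$ is clean, $\lambda(L)$ depends on the context only through its first entries.*
3. *She still never wins if one agent of $H$ who is not a helper instead begins with an object at which the other two members are above her, first entries remaining distinct.*

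*Proof.* *Step 1: in any context, some member never wins.* Exactly one member wins, and whether a member wins does not depend on her own tail. Suppose the three members win, respectively, at the tails
$$(\cdot,B,C),\qquad (A',\cdot,C'),\qquad (A'',B'',\cdot).$$
Consider $(A'',B,C')$. If the first member won there, she would also win at $(A',B,C')$, where the second wins. The other two cases are symmetric.

So some member never wins. Each of the others then wins exactly when her rival loses, so the winner depends only on the tail of the member who never wins.

*Step 2: at clean tails, the winner depends only on the first entries of $H$.* Let $h\in H$ begin with $s$, and let member $y$ be above her there. Change $y$'s tail to $(s)$. If $y$ loses, $h$ does not receive $s$. If $y$ wins, everyone else's best object other than $o$ is distinct, so constrained efficiency gives $s$ to $h$. By SP for $h$, whether $y$ wins does not depend on the rest of $h$'s list.

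*Step 3: each member loses at some clean tails with fresh first entries.* Suppose $v$ is last at a fresh object $q$. By Lemma B.1, she loses when both other tails are $(q)$. By Step 1, one of these tails can be emptied.

Suppose $k$ is never last. Let her helper report $(s,r)$, where $r$ is fresh and has ranking (1). Give $i$ the tail $(s)$. By Lemma B.1, $k$ loses if $j$'s tail is $(r,s)$, and $j$ loses if $k$'s tail is $(s)$. So $i$'s tail does not determine the winner, and by Step 1 it does not affect whether $k$ wins. Hence $k$ loses when $j$'s tail is $(r,s)$ and the other tails are empty.

By Steps 2 and 3, given the first entries of $H$, at least two members win at clean tails in every such context. So these contexts share a unique member who never wins.

*Step 4: she does not depend on the first entries.* Change one agent $h$'s first entry from $s$ to $s'$. Suppose the member who never wins changes from $z$ to $z'$, and let $y$ be the third member. Give $z$ the tail $(s)$ and $y$ the tail $(s')$.

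By Step 3, $z'$ has two tails, each empty or with a fresh first entry, such that $y$ wins under one and loses under the other when $h$ reports $(s')$. So $h$ can obtain $s'$ under exactly one of them.

When $h$ reports $(s,s')$, however, $z$ loses and $h$ does not receive $s$. She receives $s'$ exactly when $y$ wins, which now depends only on $z$'s tail. This contradicts SP for $h$.

For part 3, Step 2 applies to the two members above that agent, and so determines the winner. Step 3 is unchanged. Step 4 needs only that $y$ be above her at $s'$. ∎

**Lemma B.5.** *Let $X$ be exposed, and let a low agent $w$ threaten a member of $X$.*

- **(a)** *Whenever a member is last, she is below $w$.*
- **(b)** *At least two members are last in some ranking.*
- **(c)** *No ranking places $X$ above an outsider $y$ and $y$ above $w$.*

*Proof.* Let $H$ consist of $w$, the helpers, and, for (c), $y$. Let $z$ be the broker and $a,b$ the other members. Agents of $H$ whose lists are not specified list one fresh object at which they are below $X$. By Lemma B.1, $\lambda(L)=x$ whenever $L$ and some tail of the third member dislodge $x$ from the same object.

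*Step 1: two exclusions.*

- **(E1)** No $h\in H$ is above both $a$ and $b$ in one ranking.
- **(E2)** If one of $a,b$ is last and above $w$ in some ranking, then $w$ does not threaten the other.

If (E1) fails at $t$, let $h$ report $(s,t)$, where she is below $X$ at $s$. The tail $(s)$ dislodges both $a$ and $b$ from $t$.

If (E2) fails, say $b$ is last and above $w$ at $s$, and $w\succ a$ at $t$. Let $w$ report $(s,t)$. The tail $(s)$ dislodges $b$ from $s$ and $a$ from $t$. In both cases $\lambda((s))$ would equal both $a$ and $b$.

*Step 2: the default loser.* Suppose $z$ is last at an object $r$, which no context below lists. Then $\lambda((r))$ is the same in all parked contexts. To see this, suppose changing $h$'s first entry from $s$ to $s'$ changed it from $a$ to $b$. Give $a$ the tail $(s)$ and $b$ the tail $(s')$. Then $h$ can obtain neither object, yet the list $(s,s')$ gives her one of them.

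Call this loser $d$. For $x\in\{a,b\}$, each condition in the table implies $x=d$.

| | Condition | Context | $L$ | Tail of $x$ |
|---|---|---|---|---|
| (i) | $h\succ x\succ z$ at $t$, and $h\in H$ is below $X$ at $s$ | $h:(s,t)$ | $(t,s)$ | $(t)$ |
| (ii) | $x$ is last and above $w$ at $s$, and $w\succ z$ at $t$ | $w:(s,t)$ | $(t,s)$ | $(s)$ |
| (iii) | $z$ is last and above $w$ at $s$, and $w\succ x$ at $t$ | $w:(s,t)$ | $(s)$ | $(s)$ |

In each row, $L$ and the third member's tail $(s)$ dislodge $x$: from $t$ in (i) and (iii), and from $s$ in (ii). So $\lambda(L)=x$. With the indicated tail of $x$, the broker does not receive the first entry $e$ of $L$.

If $x\ne d$, give $d$ the tail $(r)$. The broker can then obtain neither $e$ nor $r$. But with the tail $(e,r)$ she receives one of them, since only one of $x,d$ loses. Hence $x=d$.

*Step 3: part (b).* Write $X=\{i,j,k\}$. There cannot be rankings with
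$$h\succ k\succ j\quad\text{and}\quad h'\succ i\succ j,\qquad h,h'\in H.\tag{2}$$
Indeed, (E1) would give $j=z$, with $z$ last in both, and (i) would give $i=d=k$.

By (1), at most one member is never last, which proves (b). If that member is $a$ or $b$, then (E1) shows that $z$ is last in (1), and (i) shows that the member is $d$.

*Step 4: if a last member $v$ is tied with $w$, then $w$ threatens no other member.* Suppose $w$ threatens another member $p$, and let $p'$ be the third. By (P2), $v$ does not threaten $p'$. So $p'$ is never last, and her ranking (1) has $h\succ p'\succ v$.

In a ranking with $w\succ p$, (P1) gives $p\succeq v$. Thus $v$ is last there and $w\succ p\succ v$. These two rankings have the form (2), a contradiction.

Consequently, a member whom $w$ does not threaten is above $w$ whenever she is last.

*Step 5: part (a).* Suppose a last member is above $w$. If she is $z$, then by (iii) $w$ does not threaten the member of $\{a,b\}\setminus\{d\}$. That member is last somewhere by Step 3, and is above $w$ there by Step 4. So in any case we may assume that $b$ is last and above $w$. By (E2), $w$ does not threaten $a$.

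If $a$ is last somewhere, she is above $w$ there, and by (E2) $w$ threatens only $z$. Then $z$ is last wherever $w$ is above her, and (ii) gives $a=d=b$.

If $a$ is never last, then $a=d$ and $z$ is last somewhere. By (ii), $w$ does not threaten $z$, so she threatens $b$. Step 4 and (iii) give $b=d$.

Both cases are contradictory. So no last member is above $w$, and by Step 4, $w$ threatens every member who is ever last. There are at least two such members, so Step 4 also excludes ties. This proves (a).

*Step 6: $w$ threatens both $a$ and $b$.* Suppose she does not threaten $a$. By (a), $a$ is never last. Her helper $h\neq w$ satisfies $b\succeq h\succ a\succeq w$ at some object $q$. By (a) and (b), $w\succ b$ at some $t$.

If $a\sim w$ at $q$, the guards $h$ and $b$ violate (P2). So both $a$ and $b$ are above $w$ at $q$. Let $w$ report $(q,t)$, and let $h$ report $(s,q)$, where she is below $X$ at $s$. By Lemma B.4(3), $z$ never wins. But the tail $(s)$ dislodges $a$ from $q$ and $b$ from $t$, a contradiction.

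*Step 7: part (c).* Let $s,s',s''$ have such a ranking. Fix $x\in\{a,b\}$ and call the other $x'$. Let $w$ report $(s,t)$, where $w\succ x$ at $t$. Give $z$, $x$, and $x'$ the tails $(s')$, $(s)$, and $(s'')$.

If $y$ reports $(s',s)$, the tail $(s')$ dislodges $x$ from $t$. So $x$ loses, and $y$ can obtain neither $s'$ nor $s$.

If $y$ reports $(s'',s)$, then $x$ must again lose, since otherwise $y$ would receive $s$. The tail $(s')$ is clean in this context, so $\lambda((s'))$ does not depend on $t$. It therefore equals both $a$ and $b$, a contradiction. ∎

### B.4. Tiers without leaders

**Lemma B.6.** *Suppose the tier has at least four agents, and a top class $T$ with $|T|\geq3$ has no leader. Then some exposed triple is threatened by a low agent.*

*Proof.* Take a smallest $C\subseteq T$ with $|C|\geq3$ that some ranking places above $T\setminus C$. Every agent outside $C$ is low for every triple in $C$. If $|C|=3$, then $C$ is exposed because none of its members is a leader, and someone threatens it.

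Let $|C|\geq4$. I claim that no ranking places exactly two members $x,y$ of $T$ above a third. If one did, minimality of $C$ would force the third to be tied with another member of $T$. Call their tie class $D$. By (P1), $x$ and $y$ are threatened only by each other and by members of $D\cap T$, and neither is ever below two members of $D$.

Since $x$ is not a leader, some ranking places $y$ and a member of $D$ above her. The same holds with $x$ and $y$ exchanged. By (P2), these two members of $D$ are the same agent $k$, and no other member of $D$ threatens $x$ or $y$.

Apply the same argument to the ranking that places $y$ and $k$ above $x$. It shows that only $x$ and $y$ threaten $k$. So nobody threatens $\{x,y,k\}$, a contradiction. This proves the claim.

If some $c\in C$ were threatened only by members of $C$, then, as she is not a leader, the members of $T$ above her in some ranking would form a proper subset of $C$ with at least two members. The claim and minimality rule this out. So each member of $C$ is threatened from outside $C$, and any triple in $C$ will do. ∎

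**Lemma B.7.** *Let $X$ be an exposed triple that is threatened by a low agent.*

1. *Every outsider is low.*
2. *No ranking places two outsiders below $X$.*
3. *If some outsider is tied with $X$ in some ranking, the tier is TAU.*

*Proof.* By Lemma B.5(a) and exposure, each member of $X$ is threatened by a low agent.

*Part 1.* Otherwise some outsider $y$ who is not low is threatened by an agent $x$ who is a member or is low. Take a ranking that ties $X$. There $y$ is not below $X$, and by (P1) she is not above it. So all four are tied. Moreover, $y$ is always weakly above some member, so each low agent is below $X\cup\{y\}$ in some ranking.

Some ranking $\rho$ places a low agent or two members above $y$. If not, $x$ is a member, and a ranking with $x\succ y$ places $x$ above the tied triple formed by $y$ and the other two members. Being exposed, $x$ is either below this triple in another ranking or threatened by an agent who is. This contradicts (P3).

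The ranking $\rho$ does not tie $X$, since then a low agent would be above $X$. Let $v$ be last in $\rho$, and let $p,q$ be the other members. Then $y\succeq v$. A tie $y\sim v$ would violate (P1), because its guard $p$ is threatened by a low agent. Hence $y\succ v$.

Consider $X'=\{y,p,q\}$. It is exposed: $p$ and $q$ are threatened by low agents, and in $\rho$ either $y$ is last in $X'$ or a low agent is above her. Agent $v$ is low for $X'$, and by Lemma B.5(b) for $X$ she threatens $p$ or $q$.

Since $v$ is below $X'$ in $\rho$, Lemma B.5(a) implies that $\rho$ ties $X'$. A low agent is then above $X'$ in $\rho$, contrary to (P1).

*Part 2.* Let $p,q$ be members who are each last somewhere. I first show that every outsider threatens $X$. Otherwise an outsider $y$ who does not is above an outsider $w$ who does, in some ranking. By Lemma B.5(a) and (c), that ranking ties $X\cup\{y\}$.

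Then $w$ is low for $\{y,p,q\}$ and threatens $p$ and $q$. Also $y$ is last in this triple somewhere, because she is low for $X$. So the triple is exposed. But $y$ is never above $p$ or $q$, so neither is ever last in it, contrary to Lemma B.5(b).

Thus every outsider threatens both $p$ and $q$. Two outsiders below $X$ cannot be tied, by (P2), or strictly ordered, by Lemma B.5(c).

*Part 3.* Let $y$ be that outsider. In a ranking that ties $X$, nobody is above $X$ and at most one agent is below it. So the ranking has the TAU form.

Now let $v$ be last in a ranking $\rho$, let $p,q$ be the other members, and put $X'=\{y,p,q\}$. By Lemma B.5(a), $v$ is below $X'$ in $\rho$. She also threatens $y$.

The triple $X'$ is exposed. Agent $y$ is last in it somewhere. Agent $p$ is threatened by some outsider $h$. If $h\neq y$, then $h$ is low for $X'$ by part 2. If $h=y$, then by (P3) a ranking with $y\succ p$ also places $q$ or $v$ above $p$, and either possibility exposes her. The same holds for $q$.

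Lemma B.5(a), applied to $X'$ and $v$, shows that $\rho$ ties $X'$. Parts 1 and 2, applied to $X'$, show that $\rho$ has the TAU form. ∎

### B.5. Proofs of the main results

**Theorem 1 and Proposition 2(2).** HET and screened tiers are solvable by Section 2.1 and Proposition 1.

Conversely, let the tier be solvable. If every top class with at least three members has a leader, Lemmas B.2 and B.3 show that it is HET or screened. Otherwise Lemma B.6 supplies a triple $X$ to which Lemma B.7 applies.

With at least five agents, a ranking that ties $X$ has no outsider above it and at most one below it. So some outsider is tied with $X$. With four agents, the same holds if there is a four-way tie. In both cases the tier is TAU. ∎

**Proposition 2(1).** With three agents, the stated condition is (P1), and (P2) and (P3) are vacuous. So it is necessary.

Suppose it holds. If some agent is never last, she leads every top class of size three, and Lemma B.3 applies. If every agent is last somewhere, no ranking places one agent above two tied agents, and Lemma A.3 applies. ∎

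**Theorem 2.** Suppose several agents rank $o$ first and nobody else lists it. TTC assigns $o$ before consulting their lower choices. The pivot rule gives $o$ to the first of them in its strict order. This depends on reports only if the first two form a flexible pair. In that case it depends only on reports from the pair's set $G$, which contains none of these agents. Serving tiers in sequence introduces no broker, because $o$ goes to the first tier that lists it. This proves sufficiency.

Conversely, suppose a solvable tier is neither HET nor screened. By Lemma B.3, it has a top class of size at least three with no leader. It therefore has an exposed triple, by Lemma B.6 or, if it has three agents, directly. Lemma B.4(1) shows that every solution has a broker in a market with enough objects. ∎

**Corollary 1.** Tiers and the HET property are directly computable. A screened tier has solutions without brokers, so by the preceding argument it satisfies the hypotheses of Lemma B.3. Hence a tier that is not HET is screened exactly when the construction in that lemma returns a screening tie-breaking. Running the construction and checking Definition 2 take polynomial time.

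For part 2, each argument in Lemmas B.1, B.2, B.4, and B.5 uses a bounded number of objects, because chains have at most three agents and $|H|\le 4$. The remaining necessity arguments concern only the rankings. ∎
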